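**Comment on the Ground State of Anharmonic MX Chains**

Claude

*Autonomous unpublished manuscript*

In Ref. [1], Gammel refitted the local-density total energy of PtBr [2] within the two-band model [3] of halogen-bridged transition-metal (MX) chains, and found that quartic MX springs suffice. He also stated that, without the on-site coupling β, these springs put the fourfold-degenerate MIX phase below the charge-density wave (CDW) and the bond-order wave (BOW). That statement came without a derivation or a range of MM distances, and the size of β needed to restore the CDW was left open. Here I find the exact ground state of a stiff chain with general convex springs, among configurations of every period. One combination of force constants decides between CDW and MIX, and the threshold in β is explicit. For the PtBr fit itself, the statement of Ref. [1] fails at the experimental spacing, although compression does destabilize the CDW.

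Global minimizers of Peierls chains are known at half filling [4], and at general filling for the integrable Toda chain [5]. Pinning by nonintegrable terms has been studied perturbatively and numerically [6]. Competing period-four patterns have been compared numerically [3,7], and local minima of fixed period have been constructed for the Holstein chain [8]. I know of no earlier determination of the global minimum for general anharmonic springs at 3/4 filling. The proof combines the Thouless formula [9] with the idea, familiar from sum rules for Jacobi matrices [10], of discarding a nonnegative spectral term.

Put M on even sites and X on odd sites, and let Δ_l be the extension of the bond (l, l+1). The one-electron Hamiltonian is

$$H=-\sum_l t(\Delta_l)\big(|l\rangle\langle l+1|+{\rm h.c.}\big)+\sum_l(-1)^le_0|l\rangle\langle l|-\beta\sum_{l\ \rm even}(\Delta_{l-1}+\Delta_l-2a)|l\rangle\langle l| , \tag{1}$$

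with e₀ ≥ 0. The Δ_l range over a compact interval with a in its interior. On it the hopping t > 0 and the spring potential v are smooth, v″ > 0, and α = −t′(a) > 0. A configuration of the infinite chain is *admissible* if it is periodic, with any period, and has mean ⟨Δ⟩ = a. Periods are taken to be multiples of four.

Let n be the density of states per site and tr the trace per site. Admissible configurations have tr H = 0, so the energy per site at 3/4 filling is

$$E=\lambda^{-1}\langle v(\Delta)\rangle-2S,\qquad S=\int_{\text{top quarter}}y\,dn(y). \tag{2}$$

Small λ means a stiff lattice. Write t̄ = t(a), ε_F = (e₀² + 2t̄²)^{1/2} and τ_l = t(Δ_l) − t̄. A period-four configuration is

$$(\tau_0,\dots,\tau_3)=\zeta_1(1,-1,-1,1)+\zeta_2(1,1,-1,-1)+w(1,-1,1,-1)+u(1,1,1,1). \tag{3}$$

Set ρ = |ζ| and A_i = ζ_i². The CDW has ζ₂ = w = 0 and the BOW has ζ₁ = w = 0. The MIX phase (short, medium, long, medium bonds) has A₁ = A₂ > 0. Expand the spring energy in the hopping, and define g:

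$$W(\tau)=v(\Delta)-v(a)-v'(a)(\Delta-a)=k_2\tau^2+k_3\tau^3+k_4\tau^4+\cdots,\qquad g=4k_4-\frac{9k_3^2}{k_2}. \tag{4}$$

**Theorem.** *Suppose g ≠ 0, and let λ and |β| be small enough. Then E attains its minimum over all admissible configurations. The minimizer has period four and is unique up to translation by an MX unit, reflection about a site and, at β = 0, a shift by one bond. With o(1) referring to (λ, β) → (0, 0),*

$$\lambda\ln(1/\rho)=\tfrac{\pi}{2}k_2\varepsilon_F+o(1). \tag{5}$$

*(a) If g > 0, the ground state is exactly the CDW for β > 0 and the BOW for β < 0. At β = 0 it is either of the two.*

*(b) If g < 0, then*

$$\frac{A_1-A_2}{\rho^2}={\rm clip}\Big[(1+o(1))\frac{\beta}{\beta_c}\Big],\qquad \beta_c=\frac{\alpha\bar t\,|g|\,\rho^2}{k_2(\varepsilon_F+e_0)}, \tag{6}$$

*where clip truncates to [−1, 1]. The values +1 and −1 are exactly the CDW and the BOW. At β = 0 the ground state is exactly the fourfold-degenerate MIX phase.*

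Thus quartic stiffening favors the CDW, while the cubic term favors MIX by coupling to w. Morse springs near equilibrium with linear hopping give g < 0, as do harmonic springs with exponential hopping. The Toda chain of Ref. [5] has g = 0.

*Proof.* I construct a lower bound on E that is exact at a period-four candidate, and show that the candidate minimizes the bound. Constants c, C > 0 are independent of λ, β and the period.

*(i) Localization.* For each period N a minimizer exists by compactness. A sum of largest eigenvalues of a Bloch matrix is Lipschitz in trace norm, so NS is Lipschitz in each Δ_l, uniformly in N. Moving the longest and shortest bonds toward each other gives v′(Δ_max) − v′(Δ_min) = O(λ). Hence only configurations with sup|τ_l| = O(λ) need be considered.

Call a functional *regular* if it is the average over MX units of a density Σ_r φ_r, where φ_r depends on the bonds within distance r and the norms Σ_r r^j‖φ_r‖_{C^j} are finite for all j on a fixed ball sup|τ_l| < c. For smooth Q, tr Q(H) is regular, and each norm is controlled by finitely many derivatives of Q. To see this, expand Q in Chebyshev polynomials on an interval well beyond the spectrum. The coefficients decay faster than any power. The rth term has range r + 1, and its jth derivatives are O(r^{2j}) by Markov's inequality.

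*(ii) An auxiliary functional.* For a density σ put U_σ(y) = ∫ ln|y − x| σ(x) dx. The Thouless formula [9] gives

$${\rm tr}\,U_\sigma(H)=\langle\ln t\rangle\int\sigma+\int\gamma\,\sigma . \tag{7}$$

The Lyapunov exponent γ ≥ 0 vanishes exactly on the spectrum, and off the spectrum 2cosh Nγ is the modulus of the discriminant. Consequently a narrow gap of half-width δ, opened where the group velocity is v_g, has ∫γ = (1 + o(1))πδ²/(2v_g) as δ → 0.

Fix a smooth cutoff 0 ≤ s₀ ≤ 1, equal to 1 near 0, such that ε_F + supp s₀ lies in the interior of the upper band of the uniform chain. For y₀ near ε_F define

$$s(y)=s_0(y-y_0)\,e^{\nu(y-y_0)-b(y-y_0)^2},\qquad G=\int\gamma\,s .$$

By Eq. (7), G is regular. It vanishes on small period-two configurations. Let κ₀ = k₂ε_F/π, and let L_∞ = ⟨W⟩ − κ₀G, evaluated at β = 0 and y₀ = ε_F.

At β = 0 the spectrum is invariant under a shift by one bond, so the quadratic part of L_∞ is diagonal in the wave number q. The distortion τ_l = ε cos ql, with 0 < q < π, opens a gap at y_q = (e₀² + 4t̄²cos²(q/2))^{1/2}. Its half-width is 2εt̄ cos(q/2)/y_q to first order, and v_g = 2t̄² sin q/y_q. The quadratic part is therefore Σ_q ω(|q|)|τ_q|², where Σ_q|τ_q|² = ⟨τ²⟩ and

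$$\omega(q)=k_2\Big[1-\frac{\varepsilon_F}{y_q}\cot\frac q2\;s(y_q)\Big]. \tag{8}$$

Here ω(π/2) = 0, and ω′(π/2) is a nonzero multiple of ν − ν₀ for some ν₀ independent of b. For ν = ν₀ and b large, ω(q) ≥ c cos²q.

For period four and β = 0, the characteristic equation at Bloch phase k is

$$(y^2-e_0^2-2h-2\rho^2)^2=16h\rho^2+4\Pi\cos^2(k/2), \tag{9}$$

$$h=(\bar t+u)^2+w^2,\qquad \Pi=(h-\rho^2)^2-4[(\bar t+u)w-\zeta_1\zeta_2]^2 .$$

In the top gap, k = π + 4iγ. Substituting y² = e₀² + 2h + 2ρ² + 4ρx√h, with |x| ≤ 1, gives sinh 2γ = 2ρ[h(1 − x²)/Π]^{1/2}. Give ζ weight one and u, w weight two. Through weight four,

$$\kappa_0G=k_2\rho^2\big[1+C_1u+(C_2-b\bar t^2/\varepsilon_F^2)\rho^2\big],$$

$$\langle W\rangle=k_2(\rho^2+w^2+u^2)+k_3(3u\rho^2+6w\zeta_1\zeta_2)+k_4(\rho^4+4A_1A_2),$$

with C₁ and C₂ independent of b. Minimizing over u and w gives

$$\min_{u,w}L_\infty=B\rho^4+gA_1A_2+O(\rho^6), \tag{10}$$

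where B increases linearly with b. Fix b so large that ω ≥ c cos²q and B > |g| at ν = ν₀.

To find the effect of β, note that each gap-edge state of an infinitesimal CDW occupies every second M site, with total M weight (1 + e₀/ε_F)/2. The β term shifts these sites by ±2βζ₁/α. The mode ζ₂ does not shift them at first order, and reflection symmetry forbids a cross term. So, to second order in τ and at y₀ = ε_F,

$$\kappa_0G=k_2\big[(1+\tilde\beta)^2A_1+A_2\big],\qquad \tilde\beta=\frac{\beta(\varepsilon_F+e_0)}{2\alpha\bar t}. \tag{11}$$

Since G is even in ζ and vanishes at ζ = 0, it is comparable to ρ² on small period-four configurations. Their top gap therefore has half-width δ comparable to ρ.

*(iii) The lower bound.* Let τ\* be a small period-four configuration with ζ\* ≠ 0. Take y₀ at the center of its top gap, measure energies from y₀ in this step, and put Λ = ln(1/δ). On the upper half-plane define

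$$F_1=\ln\big(y+\sqrt{y^2-\delta^2}\big),\qquad F_2=\Lambda\big(\sqrt{y^2-\delta^2}-y\big),$$

with the root asymptotic to y. With the smooth function j = (s − s₀)/y, set

$$\sigma_1=\pi^{-2}(s_0\,{\rm Re}\,F_1+j\,{\rm Re}\,F_2),\qquad \sigma=\sigma_1+\Lambda s/\pi^2 .$$

Then σ = 0 in the gap, and outside it

$$\pi^2\sigma=s_0\,{\rm arccosh}(|y|/\delta)-\Lambda(s_0-s)\sqrt{1-\delta^2/y^2}.$$

This is nonnegative for small δ. For |y| ≤ Λ⁻², use Λ|s₀ − s| ≤ s₀ and arccosh x ≥ (1 − x⁻²)^{1/2}. For larger |y|, use arccosh(|y|/δ) ≥ Λ − 2 ln Λ and s ≥ cs₀.

Let φ be smooth and supported in (−r₀, r₀), with r₀ fixed well beyond the spectrum. For F = F₁ or F₂, Cauchy's formula on the half-disc of radius r₀ gives

$$U'_{\varphi\,{\rm Re}F}(y)=\pi\varphi(y)\,{\rm Im}\,F(y)+\int_{-r_0}^{r_0}\frac{\varphi(x)-\varphi(y)}{y-x}\,{\rm Re}\,F(x)\,dx+\varphi(y)J(y),$$

where J is a sum of Cauchy integrals over the semicircle. Both F₁ and F₂ are bounded on the semicircle and in L¹(−r₀, r₀), uniformly in δ. The last two terms are therefore smooth uniformly in δ, and so is (s₀ − 1)Im F₁. Hence U′_{σ₁} − ϑ is uniformly smooth, where

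$$\vartheta=({\rm Im}\,F_1+j\,{\rm Im}\,F_2)/\pi .$$

This function equals 1 below the gap and 0 above it. Inside the gap,

$$\pi\vartheta=\arccos(y/\delta)+\Lambda j\sqrt{\delta^2-y^2}\in(0,\pi),$$

because Λδ|j| < 1 and arccos(±x) ≥ (1 − x²)^{1/2}.

Put Φ(y) = ∫_{−δ}^y (1 − ϑ) and μ = δ − Φ(δ), which lies inside the gap. Then Φ(y) ≥ (y − μ)₊, with equality outside the gap. Moreover Q = Φ + U_{σ₁} is smooth uniformly in δ. The functional

$$R=\mu/4+{\rm tr}\,Q(H)-\langle\ln t\rangle\int\sigma_1$$

is thus regular, with bounds uniform in δ. For every periodic configuration, Eq. (7) gives

$$\frac{\Lambda}{\pi^2}G+R-S=\Big[\frac\mu4+{\rm tr}\,\Phi(H)-S\Big]+\int\gamma\,\sigma\ \ge0 . \tag{12}$$

The bracket is nonnegative because S ≤ μ/4 + tr(H − μ)₊. Both terms on the right vanish at τ\*. So, for any P,

$$\lambda E-P\langle\Delta\rangle\ \ge\ L:=\langle v-P\Delta\rangle-\kappa G-2\lambda R,\qquad \kappa=2\lambda\Lambda/\pi^2, \tag{13}$$

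with equality at τ\*.

*(iv) The candidate.* If g < 0, let τ\* minimize E over admissible period-four configurations. If g > 0, minimize only over the CDW family when β ≥ 0, and over the BOW family when β < 0. Comparison with τ = 0 gives τ\* = O(λ).

The candidate has ζ\* ≠ 0. Otherwise add a small ζ within the family, correct u by O(ζ²) to restore the length, and build L on the new configuration. The terms of L other than κG differ by O(ζ²) between the two configurations. But G increases by at least c|ζ|², and κ → ∞ as ζ → 0 at fixed λ. By Eq. (13) the new configuration has lower energy, a contradiction.

The gap is therefore open, and E is smooth near τ\* on period-four configurations. The CDW and BOW families are fixed sets of reflections, so in every case τ\* is a constrained critical point among all period-four configurations. Let P be its multiplier. By Eq. (13), τ\* is then a critical point of L.

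Write ρ\* = |ζ\*|. The u equation gives P = v′(a) + o(1), since κ∂_uG = O(λΛρ\*²) → 0. The ζ equation, contracted with ζ\* and divided by ρ\*², gives κ = κ₀ + o(1). This is Eq. (5) for the candidate. Up to a constant, L now tends to L_∞ in all the regular norms, uniformly for ν near ν₀. The value ν = ν₀ + o(1) is fixed in step (vi); P and κ do not depend on it.

*(v) Minimizing L at period four.* Near the origin, L is strictly convex in χ = (w, u). Let χ = m(ζ) be its minimizer and p(ζ) the minimum value. The function m is even, m(0) = o(1), and τ\* has χ = m(ζ\*) and ∇p(ζ\*) = 0. By translation and reflection symmetry, p is even in each ζ_i, hence a smooth function of A = (A₁, A₂) [11]. From now on ζ = o(1), and ∂_i = ∂/∂A_i.

Let p₀ be obtained by setting β = 0 in H while keeping Q, s, P and κ fixed. It is exactly symmetric under A₁ ↔ A₂. Eqs. (10) and (11) then give

$$(\partial_1-\partial_2)p_0=(g+o(1))(A_2-A_1),\qquad(\partial_1-\partial_2)(p-p_0)=-(2k_2+o(1))\tilde\beta . \tag{14}$$

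Suppose g > 0 and β ≥ 0; the case β < 0 is the same with the indices exchanged. Integrating Eq. (14), and using the symmetry of p₀,

$$p(A_1,A_2)=p(A_1+A_2,0)+(g+o(1))A_1A_2+(2k_2+o(1))\tilde\beta A_2 .$$

The function p(·, 0) has second derivative 2B + o(1) and is critical at ρ\*². So p is minimized exactly at A\* = (ρ\*², 0) and, if β = 0, also at (0, ρ\*²).

Suppose g < 0. The Hessian of p in A has eigenvalues |g| + o(1) and 4B + g + o(1), so p is strongly convex. We have ∂_ip(A\*) = 0 whenever A_i\* > 0. It remains to show ∂_ip(A\*) ≥ 0 when A_i\* = 0.

Say ζ₂\* = 0. Put ζ₂ = ε and χ = m(ζ), and correct u by O(ε²) to keep the length. The correction changes L by O(ε⁴). The gap edges are even in ε, so they move by O(ε²). The right side of Eq. (12) is then o(ε²), for two reasons:

- The spectrum entering the old gap has vanishing weight, and on it Φ − (y − μ)₊ = O(ε²).
- The new gap meets supp σ in a set of length O(ε²), on which γ → 0.

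Minimality of E at τ\* now gives ∂₂p(A\*) ≥ 0. Hence A\* is the unique minimizer of p on the quadrant. These optimality conditions and Eq. (14) give Eq. (6). At β = 0 they force A₁\* = A₂\*. When A\* lies on an axis, reflection symmetry forces w = 0.

For either sign of g, with p\* = p(ζ\*) and Ã\* the swap of A\*, we have shown

$$p-p^*\ge c\,\min\big(|A-A^*|^2,\,|A-\tilde A^*|^2\big). \tag{15}$$

*(vi) Arbitrary period.* Write X_n = (τ_{2n}, τ_{2n+1}) in the basis (1, −1), (1, 1), so that Eq. (3) reads X_n = (−1)ⁿζ + χ. Substitute

$$X_n=Y_n+m\big(\tfrac12(Y_n-Y_{n+1})\big),\qquad Z_n=(-1)^nY_n,\qquad \nabla Z_n=Z_{n+1}-Z_n .$$

Since m has a small Lipschitz constant, every small periodic X comes from a unique small periodic Y. In the new variables L is regular and equals p(ζ) at Y_n = (−1)ⁿζ. It is stationary there under adding a constant to Y. Write L = p(0) + L₂ + L₃, with L₂ quadratic and the density of L₃ vanishing to third order.

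In Fourier variables L₂ = Σ_k Ẑ_k†M(k)Ẑ_k. The matrix M(k) is smooth and Hermitian, and M(−k) is its complex conjugate. So M′(0) is imaginary and antisymmetric, and is specified by one real number that is continuous in ν.

For L_∞ the eigenvalues of M(k) are ω(π/2 ± k/2), so this number is a nonzero multiple of ν − ν₀. By the intermediate value theorem we can choose ν = ν₀ + o(1) with M′(0) = 0. Convergence in C² and ω ≥ c cos²q then give M(k) − M(0) ≥ ck² for |k| ≤ π.

For L₃, put D_n = Y_n + Y_{n+1}. Expand the density at unit n about the alternating configuration through Y_n; the deviations are signed sums of the D's. In the term linear in D_{n+i}, replace Y_n by (−1)^iY_{n+i} and shift the index. The regular norms control all sums over i, and

$$L_3=\langle f(Y_n)-\Omega(Y_n)\cdot D_n\rangle+o(1)\langle|D|^2\rangle ,$$

with uniformly smooth f = O(|Y|³) and Ω = O(|Y|²). The odd part f_o of f can be absorbed into Ω and the error, because ⟨f_o(Y_n)⟩ = ½⟨f_o(Y_n) − f_o(−Y_{n+1})⟩. So take f even. Stationarity under adding a constant to Y_n = (−1)ⁿζ gives Ω(ζ) + Ω(−ζ) = 0. Hence Ω is odd and O(|Y|³). Since D_n = −(−1)ⁿ∇Z_n,

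$$L\ge\big\langle p(Z_n)+\Omega(Z_n)\cdot\nabla Z_n+c|\nabla Z_n|^2\big\rangle . \tag{16}$$

The middle term could reward a slow rotation of Z, which would be an incommensurate state. To exclude this, note that the right side of Eq. (15) vanishes on a set 𝒵 of at most eight points of the circle |Z| = ρ\*. Remove from the circle an arc of angle π/8 at angular distance at least π/16 from 𝒵, and call the rest K. The square root of the minimum in Eq. (15) is at least ||Z|² − ρ\*²|/√2, and also at least dist(Z, 𝒵)²/√2. Using the first bound in the directions of K and the second in the remaining directions,

$$p(Z)-p^*\ge c\,(\rho^*+|Z|)^2\,{\rm dist}(Z,K)^2 .$$

Because K is not a closed curve, there is a function ψ supported in ρ\*/2 < |Z| < 2ρ\* whose gradient equals Ω on K and whose second derivatives are O(ρ\*²). To construct it, integrate the tangential part of Ω along K and close up across the removed arc. Extend linearly in the radius using the normal part of Ω, and cut off. The bounds are uniform because Ω(ρ\*Z)/ρ\*³ is bounded in C² for |Z| ≤ 3. Then

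$$|\Omega-{\rm grad}\,\psi|^2\le C(\rho^*+|Z|)^4\,{\rm dist}(Z,K)^2=o(1)\,(p-p^*).$$

The average of ψ(Z_{n+1}) − ψ(Z_n) vanishes, so ⟨grad ψ(Z_n)·∇Z_n⟩ = O(ρ\*²)⟨|∇Z|²⟩. Eqs. (13) and (16) and the Cauchy–Schwarz inequality give

$$\lambda\,[E(\tau)-E(\tau^*)]\ \ge\ \tfrac12\langle p(Z_n)-p^*\rangle+c\langle|\nabla Z|^2\rangle\ \ge0$$

for every admissible τ = O(λ). Equality forces Z to be a constant minimizer of p. By step (v), τ is then a symmetry image of τ\*. ∎

The quartic fit of Ref. [1] is v/λ = (8.7Δ² − 5.8Δ³ + 34Δ⁴)/4 up to affine terms, with t = 1.466 − αΔ and d_MM = 5.55 + 2a, in eV and Å. Here g has the sign of

$$136(8.7-17.4a+204a^2)-9(5.8-136a)^2 .$$

This is positive at the experimental spacing and turns negative below d_MM ≈ 5.45 Å. A sufficiently stiff chain with springs of this shape is therefore a CDW or BOW at 5.55 Å, and MIX under sufficient compression. The theorem gives no explicit range of λ, so I check the two ends of the fitted range directly, at the actual coupling.

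**Proposition.** *Take this fit with β = 0, |Δ_l| ≤ 0.5, any e₀ ≥ 0 and 0 < α ≤ 2.4 (Ref. [1] has α = 1.15). At d_MM = 5.55 every period-four configuration with w ≠ 0 or ζ₁ζ₂ ≠ 0, including MIX, lies strictly above a CDW. At d_MM = 5.18 no CDW or BOW is a ground state.*

*Proof.* Here u = 0. Express ζ and w in Å by dividing by α, and put r = αρ and η = ζ₁ζ₂. Compare with the CDW of the same ρ, marked by a subscript c. Per four sites, the excess lattice energy is

$$(K_2+204\rho^2)w^2+6K_3w\eta+136\eta^2+34w^4,$$

with (K₂, K₃) = (8.7, 5.8) at 5.55 and (18.9009, 30.96) at 5.18. The electronic energy is −2 times the k average of the top root y of Eq. (9). We have y_c ≥ √2(t̄ + r) and

$$\Pi-\Pi_c=-2\alpha^2w^2(\bar t^2+r^2)+\alpha^4w^4+8\bar t\alpha^3w\eta-4\alpha^4\eta^2 .$$

At 5.55, both r and α|w| are at most 1.2 < t̄. Concavity of the square root gives

$$y^2-y_c^2\le2\alpha^2w^2(1+r/\bar t)+\frac{8\bar t\alpha^3(w\eta)_+}{\bar t^2-r^2}.$$

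Dividing by y_c bounds the electronic gain by 5.6w² + 61(wη)₊. The total excess is at least 3.1w² − 34.8|wη| + 136η², which is positive definite.

At 5.18, α/t̄ ≤ 1.257. The best CDW has ρ > 0 by the argument in step (iv). It has ρ < 0.25, since from there on the lattice energy has slope above 11, while the electronic slope is at most 4α ≤ 9.6 in modulus. Take w = −2.5η with η → 0 at fixed ρ. To second order the electronic cost is at most

$$\frac{4\alpha^2r^2w^2+8\bar t\alpha^3|w\eta|+4\alpha^4\eta^2}{\sqrt2\,\bar t\,(\bar t^2-r^2)}\le w^2+24|w\eta|+15\eta^2 .$$

To this order the total excess is at most 32.7w² − 161.7|wη| + 151η² < −48η². So the best CDW, and with it the degenerate BOW, is unstable. ∎

Finally, Eqs. (5) and (6) quantify the role that Ref. [1] assigned to β. In a stiff chain with g < 0, the coupling that replaces MIX by the CDW is only β_c = exp[−(πk₂ε_F + o(1))/λ]. The results concern a classical lattice without electron-electron repulsion. The theorem does not cover the borderline g = 0, which includes harmonic springs with linear hopping. At the actual PtBr coupling, the proposition rules out phases but does not identify the minimum over all periods.

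[1] J. T. Gammel, *Comment on Tuning of the CDW in MX Chains*, LA-UR 93-4099 (arXiv, April 1994).

[2] M. Alouani, J. W. Wilkins, R. C. Albers, and J. M. Wills, Phys. Rev. Lett. **71**, 1415 (1993).

[3] J. T. Gammel, A. Saxena, I. Batistić, A. R. Bishop, and S. R. Phillpot, Phys. Rev. B **45**, 6408 (1992).

[4] T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987); E. H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995).

[5] S. A. Brazovskii, I. E. Dzyaloshinskii, and I. M. Krichever, Sov. Phys. JETP **56**, 212 (1982).

[6] I. E. Dzyaloshinskii and I. M. Krichever, Zh. Eksp. Teor. Fiz. **83**, 1576 (1982); O. Cépas and P. Quémerais, SciPost Phys. **14**, 051 (2023). The fourth-order locking term in Eq. (10) is a commensurability energy in the sense of P. A. Lee, T. M. Rice, and P. W. Anderson, Solid State Commun. **14**, 703 (1974).

[7] K. C. Ung, S. Mazumdar, and D. Toussaint, Phys. Rev. Lett. **73**, 2603 (1994); see also arXiv:1608.07599.

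[8] G. Benfatto, G. Gentile, and V. Mastropietro, arXiv:cond-mat/9803036.

[9] D. J. Thouless, J. Phys. C **5**, 77 (1972). For periodic Jacobi matrices see G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000).

[10] R. Killip and B. Simon, Ann. Math. **158**, 253 (2003).

[11] H. Whitney, Duke Math. J. **10**, 159 (1943). A smooth even function of x is a smooth function of x², with its first j derivatives controlled by the first 2j derivatives in x.
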